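\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathscr{C}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\overline{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\title{Higher $n$-angulations from the Bockstein map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Bergh, Jasso and Thaule that
  the finitely generated free modules over certain local rings form an
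  $n$-angulated category. The $n$-angles are the periodic complexes
  whose Bockstein map $\sigma$ satisfies $\sigma^n = 1$, and this
  equation reduces the mapping cone axiom to factoring one map of
  vector spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite[Theorem 3.6]{BJT}, Bergh, Jasso and Thaule obtained
$n$-angulated categories, in the sense of Geiss, Keller and Oppermann
\cite{GKO}, from any commutative local ring $R$ whose maximal ideal
$(p) \neq 0$ has square zero. The objects are the finitely generated
free modules, the suspension is the identity, and the $n$-angles are
the sums of a contractible complex and copies of
\begin{equation*}
  R \xrightarrow{p} R \xrightarrow{p} \cdots \xrightarrow{p} R.
\end{equation*}
Every $n \geq 3$ is allowed, provided that $2p = 0$ if $n$ is odd.

The case $n = 3$, $p = 2$ is due to Muro, Schwede and Strickland
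\cite{MSS}, following Muro's work on $\Z/(4)$ in \cite{M}. The main
difficulty is the mapping cone axiom. In \cite{MSS} and \cite{BJT} it
is verified by separating off the contractible summands of both rows,
deforming the remaining morphism by a homotopy to one in diagonal form,
and computing the cone of the latter. Lin \cite{L} later recovered the
theorem from a general theory of periodic injective resolutions. The
axiom is now known to be independent of the others \cite{CILLSZ, HHZ},
and obstruction theories for it have been developed by He and Le
\cite{HL} and by D\'iaz Cabrera and Muro \cite{DM}.

In this paper, we derive the theorem from one equation: a periodic
complex is an $n$-angle exactly when its Bockstein map satisfies
$\sigma^n = 1$. Closure under summands and rotations is then
immediate. For the mapping cone axiom we start from an arbitrary
morphism of $n$-angles. Adding a suitable multiple of $p$ to its third
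component turns the Bockstein map of the cone into $\sigma^{1-n}$ in
one degree, and leaves it equal to $\sigma$ in the other $n-1$ degrees.
The product is $1$, so the new cone is an $n$-angle. Morphisms of
$n$-angles are never deformed or put into normal form, and we use
neither the selfinjectivity of $R$ nor any result on $n$-angulated
categories. Apart from linear algebra, we need only the long exact
homology sequence and the freeness of finitely generated projective
modules over a local ring.

The equation itself is not new. For $n = 3$ it is stated in
\cite[Remark 7]{MSS}, with one implication proved, and it can be viewed
as a concrete form of Heller's description of pre-triangulations
\cite{H}. Muro, Schwede and Strickland ask in that remark for a proof
of their theorem based on the equation, and the present proof follows
their suggestion. The splitting of trivial summands in Lemma
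\ref{lem:criterion} and the proof of axiom (N1)(c) are standard
arguments, found also in \cite{BJT}, and the idea of adjusting the
third component by a multiple of $p$ is already in \cite{MSS}. Our
contribution is the use of the Bockstein map to verify axioms (N3) and
(N4).

Section \ref{sec:pre} contains the axioms, and Section \ref{sec:main}
the whole proof. In Section \ref{sec:classes} we observe that the
equation $\sigma^n = u$, for a unit $u$, gives the other
$n$-angulations of \cite{BJT} in the same way.

\section{Preliminaries}
\label{sec:pre}

We state the axioms of \cite{GKO}, as formulated in \cite{BJT}, in the
only case we need: the suspension $\Sigma$ is the identity. Let $\C$
be the category of finitely generated free modules over a commutative
ring $R$, and let $n \geq 3$. An \emph{$n$-$\Sigma$-sequence} is a
diagram
\begin{equation*}
  A_1 \xrightarrow{d_1} A_2 \xrightarrow{d_2} \cdots
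  \xrightarrow{d_{n-1}} A_n \xrightarrow{d_n} A_1
\end{equation*}
in $\C$. We regard it as a $\Z/n$-graded module $A$ with an
endomorphism $d$ of degree one; morphisms are the maps of degree zero
commuting with $d$. If $d^2 = 0$ we call $A$ a \emph{complex} (a
candidate $n$-angle in \cite{BJT}). A complex is \emph{exact} if its
homology vanishes, and \emph{contractible} if $1 = dh + hd$ for some
$h$ of degree $-1$.

The \emph{left rotation} of $A$ is the sequence with maps
$d_2, \dots, d_n, (-1)^n d_1$. The \emph{mapping cone} of a morphism
$\varphi \colon A \to B$ is the sequence $C$ given by
\begin{equation*}
  C_i = A_{i+1} \oplus B_i, \qquad d(a,b) = (-da,\ \varphi a + db).
\end{equation*}
A collection $\nang$ of $n$-$\Sigma$-sequences is an
\emph{$n$-angulation}, and its members are \emph{$n$-angles}, if the
following hold.
\begin{itemize}
\item[\textbf{(N1)}]
  \begin{itemize}
  \item[(a)] Direct sums, direct summands and isomorphic copies of
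    members of $\nang$ lie in $\nang$.
  \item[(b)] $F \xrightarrow{1} F \to 0 \to \cdots \to 0 \to F$ lies in
    $\nang$ for every $F \in \C$.
  \item[(c)] Every map in $\C$ is the map $d_1$ of some member of
    $\nang$.
  \end{itemize}
\item[\textbf{(N2)}] Left rotation preserves and reflects membership of
  $\nang$.
\item[\textbf{(N3)}] For $A, B \in \nang$, any maps
  $\varphi_1 \colon A_1 \to B_1$ and $\varphi_2 \colon A_2 \to B_2$
  with $d\varphi_1 = \varphi_2 d$ extend to a morphism
  $\varphi \colon A \to B$.
\item[\textbf{(N4)}] Among the extensions in (N3) there is one whose
  mapping cone lies in $\nang$.
\end{itemize}

\section{Higher $n$-angulations and the Bockstein map}
\label{sec:main}

The following notation and assumptions are in force from now on.

\begin{notation}
  (1) The ring $R$ is commutative and local, with maximal ideal
  $\m = (p) \neq 0$ such that $\m^2 = 0$, and with residue field $k$.
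  If $n$ is odd, we assume that $2p = 0$.

  (2) For $F \in \C$, the complex $F(p)$ has $F$ in every degree, and
  all its maps are multiplication by $p$. For $1 \leq i \leq n$, the
  complex $T^i$ is $R \xrightarrow{1} R$ in degrees $i$ and $i+1$, and
  zero elsewhere.

  (3) The collection $\nang$ consists of the sequences isomorphic to
  $K \oplus F(p)$ for some contractible complex $K$ and some
  $F \in \C$.

  (4) For a complex $A$, we write $\Hb(A)$ for the homology of $A/pA$,
  a $\Z/n$-graded vector space over $k$. An element $x \in A$ with
  $dx \in pA$ has a class $[x] \in \Hb(A)$.
\end{notation}

\begin{remark}
  \label{rem:facts}
  (1) Every nonzero element of $R$ is a unit multiple of $1$ or of
  $p$. An element $x$ of a free module $F$ therefore satisfies $px = 0$
  if and only if $x \in pF$. In particular, our assumption for odd $n$
  ensures that $(-1)^n = 1$ in $k$.

  (2) By (1), every complex $A$ gives a short exact sequence of
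  complexes
  \begin{equation*}
    0 \to A/pA \xrightarrow{p} A \to A/pA \to 0.
  \end{equation*}
  Its connecting homomorphism is the \emph{Bockstein map}
  \begin{equation*}
    \sigma \colon \Hb(A) \to \Hb(A), \qquad
    \sigma[x] = [y] \quad \text{whenever } dx = py.
  \end{equation*}
  It is $k$-linear, of degree one and natural in $A$. By the long exact
  homology sequence, $A$ is exact if and only if $\sigma$ is bijective.

  (3) Changing the sign of a map $d_i$ does not affect $\Hb(A)$, and
  changes the sign of $\sigma$ on $\Hb_i(A)$ only.
\end{remark}

We first describe $\nang$ in terms of $\sigma$, and then take the
axioms in order.

\begin{lemma}
  \label{lem:criterion}
  For a complex $A$, the following are equivalent:
  \begin{itemize}
  \item[(a)] $A \in \nang$;
  \item[(b)] $\sigma^n = 1$ on $\Hb(A)$;
  \item[(c)] $A$ is isomorphic to a finite direct sum of copies of
    $T^1, \dots, T^n$ and $R(p)$.
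  \end{itemize}
  In particular, the members of $\nang$ are exact.
\end{lemma}

\begin{proof}
  Each $T^i$ is contractible, so (c) implies (a). If $K$ is
  contractible then $\Hb(K) = 0$, and for $F(p)$ every component of
  $\sigma$ is the identity of $F/pF$. Hence (a) implies (b).

  Assume (b), and suppose that $dx \notin pA$ for some $x \in A_i$.
  Some coordinate of $dx$ is then a unit, so $\lambda(dx) = 1$ for a
  linear map $\lambda \colon A_{i+1} \to R$. The morphisms
  $(x, dx) \colon T^i \to A$ and
  $(\lambda d, \lambda) \colon A \to T^i$ compose to the identity of
  $T^i$. Thus $T^i$ splits off, and its complement is a complex of free
  modules satisfying (b). By induction on the rank, we may assume that
  $dA \subseteq pA$.

  Since $A$ is free, we can now write $d = ps$ with $s$ of degree one.
  Then $\Hb(A) = A/pA$, and $\sigma$ is the reduction of $s$. So
  $s^n \equiv 1$ modulo $p$, whence $s$ is invertible and $ps^n = p$.
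  It follows that $(1, s, \dots, s^{n-1}) \colon A_1(p) \to A$ is an
  isomorphism of complexes, which gives (c). The last claim follows
  from (b) and Remark \ref{rem:facts}(2).
\end{proof}

\begin{proposition}[Axioms (N1) and (N2)]
  \label{prop:N1N2}
  The collection $\nang$ satisfies \emph{(N1)} and \emph{(N2)}.
\end{proposition}

\begin{proof}
  The equations $d^2 = 0$ and $\sigma^n = 1$ pass to sums, summands and
  isomorphic copies, which proves (N1)(a). The sequence in (N1)(b) is a
  contractible complex. In any nonzero matrix over $R$ one entry
  divides all the others, so row and column operations make the matrix
  diagonal. Every map in $\C$ is thus isomorphic to a direct sum of
  maps
  \begin{equation*}
    R \xrightarrow{1} R, \qquad R \xrightarrow{p} R, \qquad
    R \to 0, \qquad 0 \to R.
  \end{equation*}
  These are the first maps of $T^1$, $R(p)$, $T^n$ and $T^2$, and
  (N1)(c) follows.

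  A sequence is a complex if and only if its left rotation is. Apart
  from shifting degrees, rotation multiplies $\sigma^n$ by $(-1)^n$,
  which is $1$ in $k$. This proves (N2).
\end{proof}

\begin{proposition}[Axiom (N3)]
  \label{prop:N3}
  The collection $\nang$ satisfies \emph{(N3)}.
\end{proposition}

\begin{proof}
  We may extend $(\varphi_1, \varphi_2)$ on each summand of $A$
  separately, so by Lemma \ref{lem:criterion} we may assume that $A$ is
  $T^i$ or $R(p)$.

  A morphism $T^i \to B$ is a pair $(x, dx)$ with $x \in B_i$. Take
  $x = \varphi_i(1)$ if $i \leq 2$, and $x = 0$ if $2 < i < n$. If
  $i = n$ then $d\varphi_1(1) = 0$, and the exactness of $B$ provides
  an $x$ with $dx = \varphi_1(1)$.

  A morphism $R(p) \to B$ is a family of elements $x_i \in B_i$ with
  $dx_i = px_{i+1}$ for all $i \in \Z/n$, and we are given $x_1, x_2$
  with $dx_1 = px_2$. An equation $dx = py$ forces $p\,dy = 0$, and
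  hence $dy \in pB$. We can therefore choose successively
  $x_3, \dots, x_n$ and $x' \in B_1$ with
  \begin{equation*}
    dx_2 = px_3, \quad \dots, \quad dx_{n-1} = px_n, \quad dx_n = px'.
  \end{equation*}
  Then $[x'] = \sigma^n[x_1] = [x_1]$, so $x' \equiv x_1 + dz$ modulo
  $p$ for some $z \in B_n$. Replace $x_n$ by $x_n - pz$. This does not
  change $px_n$, and it turns the last equation into $dx_n = px_1$.
\end{proof}

\begin{proposition}[Axiom (N4)]
  \label{prop:N4}
  Let $\varphi \colon A \to B$ be a morphism with $A, B \in \nang$.
  There is a map $t \colon A_3 \to B_3$ such that replacing $\varphi_3$
  by $\varphi_3 + pt$ gives a morphism whose mapping cone lies in
  $\nang$.
\end{proposition}

\begin{proof}
  The cone $C$ of $\varphi$ sits in a degreewise split exact sequence
  of complexes
  \begin{equation*}
    0 \to B \to C \to A' \to 0,
  \end{equation*}
  where $A'_i = A_{i+1}$ with differential $-d$. We have $\sigma^n = 1$
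  on $\Hb(B)$, and $\sigma^n = (-1)^n = 1$ on $\Hb(A')$. So $B$ and
  $A'$ are exact. Hence $C$ is exact, and $\sigma$ is invertible on all
  three terms of the exact sequence
  \begin{equation*}
    \Hb(B) \xrightarrow{j} \Hb(C) \xrightarrow{q} \Hb(A').
  \end{equation*}
  The operator $\delta = \sigma^{1-n} - \sigma$ has degree one,
  commutes with $j$ and $q$, and is zero on the outer terms. On
  $\Hb(C)$ it therefore vanishes on the subspace $\Ker q = \im j$, and
  takes its values in that subspace. As these are vector spaces, there
  is a linear map $\theta$ from $\Hb_2(A') = \Hb_3(A)$ to $\Hb_3(B)$
  with
  \begin{equation*}
    \delta = j \theta q \quad \text{on } \Hb_2(C).
  \end{equation*}

  Let $t \colon A_3 \to B_3$ be an $R$-linear lift of the composite
  \begin{equation*}
    A_3/pA_3 \to \Hb_3(A) \xrightarrow{\theta} \Hb_3(B) \to B_3/pB_3.
  \end{equation*}
  Here the first arrow is any linear map sending each cycle to its
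  class, and the last is a linear choice of representing cycles. Both
  $td$ and $dt$ vanish modulo $p$, so $(pt)d = 0$ and $d(pt) = 0$.
  Replacing $\varphi_3$ by $\varphi_3 + pt$ thus gives a morphism
  again.

  The differential of the new cone differs from that of $C$ only on
  $C_2$, where the difference is $(a,b) \mapsto p\,(0, ta)$. The two
  cones are equal modulo $p$, so they have the same $\Hb$, and the new
  Bockstein map is
  \begin{equation*}
    \sigma' =
    \begin{cases}
      \sigma + j \theta q = \sigma^{1-n} & \text{on } \Hb_2(C),\\
      \sigma & \text{on } \Hb_i(C) \text{ for } i \neq 2.
    \end{cases}
  \end{equation*}
  In each degree, $(\sigma')^n$ is a product of one factor
  $\sigma^{1-n}$ and $n-1$ factors $\sigma$. Hence $(\sigma')^n = 1$,
  and the new cone lies in $\nang$ by Lemma \ref{lem:criterion}.
\end{proof}

Since $n \geq 3$, this correction leaves $\varphi_1$ and $\varphi_2$
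alone. Applied to the extension from Proposition \ref{prop:N3}, it
gives (N4), and the proof of the theorem is complete.

\begin{theorem}[Bergh, Jasso and Thaule]
  \label{thm:main}
  Suppose that $R$ is a commutative local ring whose maximal ideal
  $(p) \neq 0$ has square zero, that $n \geq 3$, and that $n$ is even
  or $2p = 0$. Then the sequences isomorphic to $K \oplus F(p)$, with
  $K$ a contractible complex and $F \in \C$, form an $n$-angulation of
  the category $\C$ of finitely generated free $R$-modules with
  suspension $\Sigma = \id$. \qed
\end{theorem}

\begin{example}
  The correction cannot be omitted. Let $n$ be odd, so that $k$ has
  characteristic two, and let $\varphi = (p, \dots, p)$ on $R(p)$.
  Every component of the Bockstein map of the cone is
  $\left[\begin{smallmatrix} 1 & 0\\ 1 & 1 \end{smallmatrix}\right]$.
  This matrix has order two, so the cone is not in $\nang$. The proof
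  above allows $t = 1$, and replaces $\varphi_3$ by $0$.
\end{example}

\section{Other classes of $n$-angles}
\label{sec:classes}

For a unit $u \in R$, let $F(p)^u$ be the complex $F(p)$ with its first
map replaced by $up$, and define $\nang_u$ as we defined $\nang$, using
these complexes. Our argument also proves parts (1) and (3) of
\cite[Theorem 4.1]{BJT}.

\begin{theorem}
  Under the hypotheses of Theorem \ref{thm:main}, a complex lies in
  $\nang_u$ if and only if $\sigma^n = u$, and $\nang_u$ is an
  $n$-angulation. Two units $u$ and $v$ give the same $n$-angulation
  precisely when $up = vp$.
\end{theorem}

\begin{proof}
  Read Section \ref{sec:main} with $F(p)^u$ in place of $F(p)$ and
  $\sigma^n = u$ in place of $\sigma^n = 1$. There are four changes.
  In Lemma \ref{lem:criterion} we have $ps^n = up$, and the isomorphism
  is $(u, s, \dots, s^{n-1})$. In Proposition \ref{prop:N1N2}, rescale
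  the diagonal entries $p$ to $up$. In Proposition \ref{prop:N3} the
  first equation reads $dx_1 = upx_2$, so that
  $[x'] = u^{-1}\sigma^n[x_1] = [x_1]$. In Proposition \ref{prop:N4},
  take $\delta = u\sigma^{1-n} - \sigma$, which leads to
  $(\sigma')^n = u$.

  Finally, $\Hb(R(p)^u) \neq 0$. Hence $\nang_u = \nang_v$ if and only
  if $u$ and $v$ agree in $k$, that is, if and only if $up = vp$.
\end{proof}

\end{document}
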